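\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\rule{1.5mm}{1.5mm}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pf}[1]{\medskip\noindent\textit{#1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\begin{center}
{\LARGE\textbf{A short proof of algebraic approximation of analytic sets
with proper projection}}\vspace*{6mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $U\subset\C^k$ be a Runge domain. We give a short proof of Bilski's
theorem that a purely $k$-dimensional analytic subset of $U\times\C^n$
with proper projection onto $U$ is a limit of algebraic sets. Only
classical facts are quoted, and no result on Nash approximation is assumed.
\end{abstract}

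\section{Introduction}
The question of which holomorphic objects are limits of algebraic ones goes
back to Runge. For maps into algebraic varieties and for analytic sets it is
studied, for instance, in \cite{AB}, \cite{A2}, \cite{B1}, \cite{BP},
\cite{DLS}, \cite{vD}, \cite{Lem}.

This paper gives a new proof of a theorem of Bilski \cite{B}: if $U$ is a
Runge domain in $\C^k$, then any purely $k$-dimensional analytic subset of
$U\times\C^n$ with proper projection onto $U$ is a limit of algebraic sets in
the sense of holomorphic chains (Theorem \ref{main}). As in \cite{B}, a Runge
domain is a domain of holomorphy $U$, possibly disconnected, such that
polynomials are dense in $\OO(U)$.

The proof in \cite{B} passes from analytic sets to Nash sets, by quoting
earlier work, and then from Nash sets to algebraic sets. The main difficulty
lies in the first passage. The proofs of it known to us (\cite{B1},
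\cite{B2}, \cite{AB}) rest on Lempert's theorem \cite{Lem} that holomorphic
maps into a possibly singular affine variety can be approximated by Nash
maps. Lempert deduced this from general N\'eron desingularization. The work
closest to ours is the geometric proof of Bilski and Parusi\'nski \cite{BP}.
They modify the target repeatedly, with the help of a discriminant criterion
from \cite{B2}, until the preimage of its singular locus has codimension at
least two, and they treat that case by a separate argument.

Locally there is a much easier method, due to Artin \cite{A1}, \cite{A2}. One
solves the equations modulo the square of a Jacobian, by Weierstrass division
and induction on the number of variables, and removes the error by the
implicit function theorem. For uniform approximation near a point see
\cite{B3}, \cite{BS}; the global problem in one variable was settled in
\cite{vD}. The method is local because Weierstrass division requires a given
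hypersurface to project properly onto a polydisc. Our observation
(Claim \ref{position}) is that this can be arranged without shrinking the
polydisc on which we approximate, if the linear projection is replaced by
$$z\mapsto(z_1^N-z_k^N,\ldots,z_{k-1}^N-z_k^N).$$
Differences of high powers are Bishop's device for constructing special
analytic polyhedra \cite{Bi}; we know of no earlier use of them in this
problem. With them Artin's induction proves the required case of Lempert's
theorem directly (Proposition \ref{nash}), with no desingularization and no
modification of the target.

The other steps are short forms of known ones. The reduction to a polydisc
follows \cite{Lem} and \cite{BP}. Describing an analytic set by symmetric
functions of its fibers is classical (\cite{Ba}, \cite{Ch}). The idea of
separating unwanted branches by normalization and sending them far away by
polynomial approximation is from \cite{B}. We apply it to all fiber
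coordinates at once, after clearing denominators. This avoids the generic
changes of coordinates in \cite{B} and reduces the check of multiplicities to
counting points.

Section \ref{prel} lists the classical facts that we quote. All proofs are in
Section \ref{proofs}.

\section{Preliminaries}\label{prel}
\subsection{Nash functions and Weierstrass division}
For a compact $K\subset\C^k$ let $\OO(K)$ be the ring of germs of holomorphic
functions along $K$. Identities in $\OO(K)$ hold near $K$, whereas
convergence means uniform convergence on $K$. We write $E_k$ for the closed
unit polydisc in $\C^k$, with $\OO(E_0)=\C$.

An element $f\in\OO(K)$ is \emph{Nash} if $A(z,f(z))=0$ for some nonzero
polynomial $A$. Sums and products of Nash functions are Nash, and so are their
compositions with polynomial maps. If $K$ is connected, a root in $\OO(K)$ of
a nonzero polynomial with Nash coefficients is Nash (see \cite{Tw}).

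We use the Weierstrass theorems in the form given by their usual proofs with
Cauchy integrals over the circle $|t|=r$ (see \cite{Ch}, \cite{GR}).

\begin{theorem}\label{weier}
Let $D=E_{k-1}\times\{|t|\leq r\}$. If $G\in\OO(D)$ has no zeros on
$E_{k-1}\times\{|t|=r\}$, then $G$ is a unit of $\OO(D)$ times a monic
polynomial $P\in\OO(E_{k-1})[t]$ with all roots in $|t|<r$. For any monic
$P\in\OO(E_{k-1})[t]$ with all roots in $|t|<r$, each element of $\OO(D)$ is
uniquely of the form $\rho+Pq$, with $q\in\OO(D)$ and
$\rho\in\OO(E_{k-1})[t]$ of degree less than $\deg P$.
\end{theorem}

\subsection{Covers and convergence of holomorphic chains}\label{chains}
Let $n\geq1$. By a \emph{cover} of an open set $\Omega\subset\C^k$ we mean a
purely $k$-dimensional analytic set $X\subset\Omega\times\C^n$ whose
projection to $\Omega$ is proper. This projection is open. The fiber
$X_x=\{y:(x,y)\in X\}$ has at most $d(x)$ points, where the number of sheets
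$d(x)\geq0$ is locally constant. Outside a nowhere dense analytic subset of
$\Omega$, the branch locus, $X$ is locally a union of $d(x)$ disjoint graphs
of holomorphic maps (see \cite{Ch}).

Let $X,X_\nu$ be purely $k$-dimensional analytic subsets of
$\Omega\times\C^n$, all components having multiplicity one. Then $X_\nu$
tends to $X$ \emph{in the sense of holomorphic chains} when the following
hold.
\begin{itemize}
\item[(c1)] Each point of $X$ is a limit of points $a_\nu\in X_\nu$, and each
compact subset of $(\Omega\times\C^n)\setminus X$ misses almost all $X_\nu$.
\item[(c2)] If $T$ is a relatively compact $n$-dimensional submanifold,
transversal to $X$ at a regular point $a$, and $\overline T\cap X=\{a\}$, then
the intersection numbers $\deg(X_\nu\cdot T)$ and $\deg(X\cdot T)$ agree for
almost all $\nu$.
\end{itemize}
Given (c1), it is enough to verify (c2) for one such $T$ at each point $a$ of
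a dense subset of the regular locus of $X$ (\cite{Tw2}; see also
\cite[Section 2]{AB}).

\subsection{Normalization of algebraic sets}\label{normal}
The image of an algebraic set under a proper polynomial map is algebraic. The
analytic normalization of a purely $k$-dimensional algebraic set $H$ can be
realized as a proper polynomial map $Z\to H$, where $Z$ is a purely
$k$-dimensional affine algebraic set (\cite[p.~471]{Lo}). In particular,
Riemann's extension theorem holds on $Z$, and the part of $Z$ over an open
subset of $H$ is the disjoint union of the normalizations of the analytic
irreducible components of that subset.

\subsection{Runge domains and polynomial polyhedra}
A \emph{polyhedron} in an algebraic set $Z$ is a compact set
$K=p^{-1}(E_s)$, where $p:Z\to\C^s$ is a polynomial map. We always include
small nonzero multiples of the coordinates among the components of $p$. This
does not change $K$, and it makes $p$ a closed embedding. Each compact subset
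of a Runge domain $U\subset\C^k$ lies in a polyhedron contained in $U$
(\cite[Theorem 2.7.3, Lemma 2.7.4]{Ho}). Cartan's Theorem B (see \cite{GR}),
applied on open polydiscs slightly larger than $E_s$, gives the following.

\begin{theorem}\label{oka}
Let $K=p^{-1}(E_s)$ be a polyhedron in $Z$.
\begin{itemize}
\item[(a)] A function holomorphic near $K$ in $Z$ equals $h\circ p$ near $K$
for some $h\in\OO(E_s)$. Hence it is a uniform limit of polynomials on $K$.
\item[(b)] Let $Z=\C^k$ and let $L_j=0$ be the polynomial equations which
define $p(\C^k)$ as a graph. If $h\in\OO(E_s)$ and $h\circ p=0$ near $K$, then
$h=\sum_jh_jL_j$ with $h_j\in\OO(E_s)$.
\end{itemize}
\end{theorem}

\section{Approximation of analytic sets}\label{proofs}
Our goal is the main theorem of \cite{B}.

\begin{theorem}\label{main}
Suppose that $U\subset\C^k$ is a Runge domain and that
$X\subset U\times\C^n$ is a purely $k$-dimensional analytic set whose
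projection to $U$ is proper. Then there exist purely $k$-dimensional algebraic
sets $X_\nu\subset\C^k\times\C^n$ for which $X_\nu\cap(U\times\C^n)$ tends to
$X$ in the sense of holomorphic chains.
\end{theorem}

We first prove Lempert's theorem for a polydisc.

\begin{proposition}\label{nash}
Every finite tuple $f$ of elements of $\OO(E_k)$ is a limit of tuples $f_\nu$
of Nash elements of $\OO(E_k)$ such that $F(z,f_\nu)=0$ for every polynomial
$F$ with $F(z,f)=0$.
\end{proposition}

\pf{Proof of Proposition \ref{nash}}
We use induction on $k$. For $k=0$ take $f_\nu=f$. Let $k\geq1$.

The ring $\OO(E_k)$ is an integral domain. After reordering, $f=(u,v)$, where
$u=(u_1,\ldots,u_l)$ is algebraically independent over $\C(z)$ and each
component $v_i$ of $v$ is algebraic over $\C(z,u)$. Choose a nonzero
polynomial $Q_i$, of least degree in the last variable, such that
\begin{equation}\label{Q}
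Q_i(z,u,v_i)=0.
\end{equation}
Let $Q_i'$ be its derivative in that variable. By minimality
$g_i=Q_i'(z,u,v_i)$ is a nonzero element of $\OO(E_k)$, and hence so is
$g=\prod_ig_i$. Passing to a slightly larger polydisc with a nearby center and
rescaling, we may assume that $g(0)\neq0$. Fix $R>1$ such that $f$ is
holomorphic near $RE_k$.

It suffices to approximate $f$ by Nash solutions $f_\nu$ of the equations
(\ref{Q}). Indeed, the Zariski closure $\Sigma$ of the graph of $f$ is
irreducible of dimension $k+l$. It lies in the set defined by (\ref{Q}), which
is a manifold of dimension $k+l$ near $(0,f(0))$, so the two sets agree near
that point. For large $\nu$ the graph of $f_\nu$ therefore lies in $\Sigma$
over a neighborhood of $0$, and then everywhere by the identity theorem.

Write $z=(z_1,\ldots,z_{k-1},t)$.

\begin{claim}\label{position}
There are an integer $N\geq1$ and a number $r>1$ such that the set
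$$W=\{z\in\C^k:\ |t|\leq r,\ \ |z_j^N-t^N|\leq2\mbox{ for }j<k\}$$
satisfies $E_k\subset W\subset RE_k$, and $g$ has no zeros on
$W\cap\{|t|=r\}$.
\end{claim}

\pf{Proof of Claim \ref{position}}
The point is that $W\cap\{|t|=r\}$ is exponentially close to a union of
$N^{k-1}$ circles, on which $|g|$ can be kept above a negative power of $N$.

Fix $1<r_1<r_2<R$. For $\omega$ in the torus
$|\omega_1|=\ldots=|\omega_{k-1}|=1$ put $g_\omega(t)=g(t\omega,t)$. Since
$g_\omega(0)\neq0$, some circle $|t|=s$ with $r_2<s<R$ contains no zero of
$g_\omega$. Let $a_1,\ldots,a_e$ be the zeros inside it, with multiplicities.
The minimum principle for $g_\omega/\prod_i(t-a_i)$ gives
$$|g_\omega(t)|\geq(2s)^{-e}\,\min_{|\tau|=s}|g_\omega(\tau)|\cdot
\prod_{i=1}^e|t-a_i|\qquad\mbox{for }|t|\leq r_2.$$
For all nearby $\omega$ the same $s$ and $e$ serve, and the minimum stays away
from zero. By compactness of the torus there are $m\in\mathbf N$ and
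$\gamma>0$, independent of $\omega$, and sets $S_\omega\subset\C$ of at most
$m$ points, such that
\begin{equation}\label{lower}
|g_\omega(t)|\geq\gamma\delta^m\qquad\mbox{if }|t|\leq r_2,\quad
0<\delta\leq1,\quad\mathrm{dist}(t,S_\omega)\geq\delta.
\end{equation}

Let $\Gamma$ be the group of the $N^{k-1}$ points $\omega$ whose coordinates
are $N$-th roots of unity. The numbers within $N^{-k}$ of the modulus of a
point of $\bigcup_{\omega\in\Gamma}S_\omega$ form a set of length at most
$2m/N$. For large $N$ we can choose $r\in[r_1,r_2]$ outside this set. By
(\ref{lower}),
$$|g_\omega(t)|\geq\gamma N^{-km}\qquad\mbox{for }|t|=r,\ \omega\in\Gamma.$$
Clearly $E_k\subset W$, and $W\subset RE_k$ once $r_2^N+2\leq R^N$.

If $z\in W$ and $|t|=r$, then $|(z_j/t)^N-1|\leq2r_1^{-N}$ for $j<k$. Taking
$N$-th roots, we find $\omega\in\Gamma$ with $z_j=t\omega_j+O(r_1^{-N})$. As
$g$ is Lipschitz on $RE_k$, it follows that
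$$|g(z)|\geq\gamma N^{-km}-Cr_1^{-N},$$
with $C$ independent of $N$ and $z$. This is positive for large $N$.~\qed

\pf{Proof of Proposition \ref{nash} (continuation)}
Put $w_j=(z_j^N-t^N)/2$ for $j<k$. Then $W$ is the preimage of
$D=E_{k-1}\times\{|t|\leq r\}$ under $z\mapsto(w,t)$. Up to a polynomial
automorphism of the target, this map is
$z\mapsto(z_1^N,\ldots,z_{k-1}^N,t)$, the quotient by $\Gamma$ acting on
$z_1,\ldots,z_{k-1}$ by multiplication. Thus $\OO(D)$ is the ring of
$\Gamma$-invariant elements of $\OO(W)$. Decomposition according to the
characters of $\Gamma$ shows that $\OO(W)$ is a free $\OO(D)$-module with
basis $z_1^{\alpha_1}\cdots z_{k-1}^{\alpha_{k-1}}$, $0\leq\alpha_j<N$.

The product of the $\Gamma$-translates of $g$ belongs to $\OO(D)$, and by
Claim \ref{position} it has no zeros on $D\cap\{|t|=r\}$. Let
$P\in\OO(E_{k-1})[t]$ be the monic polynomial assigned to it by
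Theorem \ref{weier}. Then $g$ divides $P$ in $\OO(W)$, so
$$h_i=P/g_i\in\OO(W).$$
Call a monomial in $z$ \emph{reduced} if its degree in each $z_j$, $j<k$, is
less than $N$ and its degree in $t$ is less than $2\deg P$. Dividing by $P^2$
the coordinates with respect to the above basis, we obtain:
\begin{itemize}
\item[($*$)] each element of $\OO(W)$ is uniquely of the form $\rho+P^2q$,
where $q\in\OO(W)$ and $\rho$ is a combination of reduced monomials whose
coefficients are functions of $w$ in $\OO(E_{k-1})$.
\end{itemize}
Let $\varphi=(u,v,h)$, where $h=(h_i)$.

\begin{claim}\label{modulo}
There are Nash $\varphi_\nu\to\varphi$ and $P_\nu\to P$ on $W$ such that, for
every polynomial $F$ with $F(z,\varphi,P)=0$,
$$F(z,\varphi_\nu,P_\nu)=P_\nu^2\varepsilon_\nu,\qquad\mbox{where }
\varepsilon_\nu\in\OO(W)\mbox{ and }\varepsilon_\nu\to0.$$
\end{claim}

\pf{Proof of Claim \ref{modulo}}
Write $\varphi=\rho+P^2q$ as in ($*$), componentwise. Let $c=c(w)$ be the
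tuple of the coefficients of $\rho$ and the non-leading coefficients of $P$.
The induction hypothesis gives Nash tuples $c_\nu\to c$ on $E_{k-1}$ which
satisfy all polynomial relations between $w$ and $c$. Define $\rho_\nu,P_\nu$
by putting $c_\nu$ in place of $c$. Choose polynomials $q_\nu\to q$ on $W$
(Theorem \ref{oka}) and set
$$\varphi_\nu=\rho_\nu+P_\nu^2q_\nu.$$

Suppose $F(z,\varphi,P)=0$, and regard $c$ for a moment as a tuple of
indeterminates. In $F(z,\rho,P)$ replace $z_j^N$ by $2w_j+t^N$ as often as
possible, and then divide by the monic polynomial $P^2$. This yields an
identity
$$F(z,\rho,P)=\sum_{\mu\ \mathrm{reduced}}A_\mu(w,c)\,\mu+P^2B(z,c)$$
with polynomials $A_\mu,B$. For $c=c(w)$ the left side is congruent to
$F(z,\varphi,P)=0$ modulo $P^2$. Uniqueness in ($*$) gives $A_\mu(w,c(w))=0$,
and hence $A_\mu(w,c_\nu(w))=0$. So $P_\nu^2$ divides $F(z,\rho_\nu,P_\nu)$,
and therefore also $F(z,\varphi_\nu,P_\nu)$.

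The last function tends to $0$ on $W$, while $P_\nu\to P$ and $P$ has no zeros
on $W\cap\{|t|=r\}$. Thus the quotient $\varepsilon_\nu$ tends to $0$ on
$W\cap\{|t|=r\}$. By the maximum principle on the curves $w=\mathrm{const}$,
it tends to $0$ on $W$.~\qed

\pf{Proof of Proposition \ref{nash} (end)}
Write $\varphi_\nu=(u_\nu,v_\nu,h_\nu)$. We keep $u_\nu$ and correct $v_\nu$.
Each equation (\ref{Q}) involves just one component of $v$, so we fix $i$ and
omit it from the notation. Claim \ref{modulo}, applied to the relations $Q=0$
and $hQ'-P=0$, gives
$$Q(z,u_\nu,v_\nu)=P_\nu^2\varepsilon_\nu,\qquad
h_\nu Q'(z,u_\nu,v_\nu)=P_\nu+P_\nu^2\varepsilon_\nu',$$
with $\varepsilon_\nu,\varepsilon_\nu'\to0$. By Taylor's formula,
$$Q(z,u_\nu,v_\nu+P_\nu h_\nu\eta)=P_\nu^2\big[\varepsilon_\nu+
(1+P_\nu\varepsilon_\nu')\eta+\eta^2M_\nu(z,\eta)\big],$$
where $M_\nu\in\OO(E_k)[\eta]$ is bounded on $E_k\times\{|\eta|\leq1\}$
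independently of $\nu$. For every small $\tau>0$ and all large $\nu$,
Rouch\'e's theorem shows that for $z$ near $E_k$ the bracket has exactly one
zero $\eta_\nu(z)$ in $|\eta|<\tau$, and that this zero is simple. Hence
$\eta_\nu\in\OO(E_k)$ and $\eta_\nu\to0$.

The function $v_\nu+P_\nu h_\nu\eta_\nu$ tends to $v$ and is a root of
$Q(z,u_\nu,\cdot)$. This polynomial has Nash coefficients, and it is nonzero
for large $\nu$ because $g(0)\neq0$. So the root is Nash, and we have
approximated $f$ by Nash solutions of (\ref{Q}).~\qed

\pf{Proof of Theorem \ref{main}}
Let $d(x)$ be the number of sheets of $X$. Call two subsets of $\C^n$
\emph{$\varepsilon$-close} if every point of either one is within
$\varepsilon$ of a point of the other.

\begin{claim}\label{algebraic}
Let $K=p^{-1}(E_s)\subset U$ be a polyhedron and let $\varepsilon>0$. There is
an algebraic cover $Y\subset\C^k\times\C^n$ of $\C^k$ such that, for each
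$x\in K$, the fiber $Y_x$ is the union of two sets: the first has at most
$d(x)$ points and is $2\varepsilon$-close to $X_x$, and the second lies in
$\{\|y\|>1/\varepsilon\}$.
\end{claim}

\pf{Proof of Claim \ref{algebraic}}
\textit{Step 1: a Nash cover.} For $0\leq l\leq\max_Kd$ consider the map
$$(\C^n)^l\ni(y^1,\ldots,y^l)\longmapsto\prod_{i=1}^l(t-\xi\cdot y^i)$$
into the space of polynomials of degree at most $\max_Kd$ in
$(t,\xi)\in\C\times\C^n$. It is proper, since the roots of a monic polynomial
are bounded in terms of its coefficients. Its nonempty fibers are the orbits
of the symmetric group. Hence its image $V_l$ is algebraic, and the set
$$\Lambda(v)=\{y^1,\ldots,y^l\}=
\{y\in\C^n:v(\xi\cdot y,\xi)=0\mbox{ for all }\xi\}$$
depends continuously on $v\in V_l$. Let $V$ be the union of the disjoint sets
$V_l$.

Any holomorphic map $c$ from an open subset of $\C^k$ to $V$ defines a cover
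with fibers $\Lambda(c(x))$: this set is analytic, and its projection is
proper and open with finite fibers. Near $K$ the cover $X$ arises in this way.
Namely, put $c(x)=\prod_{y\in X_x}(t-\xi\cdot y)$ off the branch locus and
extend $c$ by Riemann's theorem.

Let $F_i=0$ be finitely many polynomial equations defining $V$. By
Theorem \ref{oka},
$$c=\tilde c\circ p,\qquad F_i(\tilde c)=\sum_jh_{ij}L_j,$$
where $\tilde c$ and $h_{ij}$ are holomorphic near $E_s$ and $L_j\circ p=0$.
Apply Proposition \ref{nash} to $(\tilde c,(h_{ij}))$ and compose with $p$. We
obtain a Nash map $c^*:\Omega\to V$, as close to $c$ on $K$ as we wish, where
$\Omega$ is a neighborhood of $K$ with finitely many components. Let $X^*$ be
the cover defined by $c^*$. If the approximation is close enough, then for
every $x\in K$ we have $c^*(x)\in V_{d(x)}$, and $X^*_x$ is
$\varepsilon$-close to $X_x$.

\smallskip\noindent\textit{Step 2: an algebraic cover.}
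On $X^*$ the coordinate $y_j$ is a root of $c^*(x)(t,e_j)$, where $e_j$ is the
$j$-th unit vector. This polynomial in $t$ is monic with Nash coefficients, so
$y_j$ satisfies on $X^*$ a nontrivial equation with coefficients in $\C[x]$.
Let $b\in\C[x]\setminus\{0\}$ be the product of the leading coefficients of
these $n$ equations. Then there are monic $A_j\in\C[x][t]$ of positive degree
with $A_j(x,b(x)y_j)=0$ on $X^*$. The set
$$H=\{(x,\eta)\in\C^k\times\C^n:A_1(x,\eta_1)=\ldots=A_n(x,\eta_n)=0\}$$
is an algebraic cover of $\C^k$. It contains
$X'=\{(x,b(x)y):(x,y)\in X^*\}$, which is the cover of $\Omega$ defined by
$c^*(x)(t,b(x)\xi)$. Thus $X'$ is a union of irreducible components of
$H\cap(\Omega\times\C^n)$.

Let $(\pi,\eta):Z\to H$ be the normalization. By Section \ref{normal}, the
normalization $Z'$ of $X'$ is an open and closed subset of $\pi^{-1}(\Omega)$.
On the part of $Z'$ where $b\circ\pi\neq0$ put $\psi=\eta/(b\circ\pi)$. Since
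$(\pi,\psi)$ takes values in $X^*$, the map $\psi$ is bounded near every point
of $Z'$, and so extends holomorphically to $Z'$. The map
$(\pi,\psi):Z'\to X^*$ is proper, and it is bijective over a dense open subset
of $\Omega$. It is therefore surjective, and the finite open map $\pi|_{Z'}$
has as many sheets as $X^*$. Writing $Z'_x=Z'\cap\pi^{-1}(x)$, we get
\begin{equation}\label{fiber}
\psi(Z'_x)=X^*_x\quad\mbox{and}\quad\#Z'_x\leq d(x)\qquad\mbox{for }x\in K.
\end{equation}

Extend $\psi$ to $\pi^{-1}(\Omega)\setminus Z'$ by a constant of norm
$\varepsilon+1/\varepsilon$. As $\pi:Z\to\C^k$ is proper, $\pi^{-1}(K)$ is a
polyhedron in $Z$. Theorem \ref{oka} gives a polynomial map $q:Z\to\C^n$ with
$\|q-\psi\|<\varepsilon$ on $\pi^{-1}(K)$. Since $\pi$ is proper with finite
fibers,
$$Y=(\pi,q)(Z)$$
is an algebraic cover of $\C^k$. By (\ref{fiber}) and the choice of the
constant, the sets $q(Z'_x)$ and $q(\pi^{-1}(x)\setminus Z')$ form the required
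decomposition of $Y_x$.~\qed

\pf{Proof of Theorem \ref{main} (end)}
Choose polyhedra $K_\nu\subset U$ such that each compact subset of $U$ lies in
almost all of them. Let $X_\nu$ be the set given by Claim \ref{algebraic} for
$K=K_\nu$ and $\varepsilon=1/\nu$. Condition (c1) is immediate from the
description of the fibers.

It suffices to check (c2) at the points of $X$ over each $x_0$ outside the
branch locus. Put $d=d(x_0)$, and take open balls $B_1,\ldots,B_d\subset\C^n$
with disjoint closures, centered at the points of $X_{x_0}$. Over a small ball
$B$ about $x_0$, the $i$-th sheet of $X$ stays in a compact subset of $B_i$.
For large $\nu$ and all $x\in B$, each $B_i$ then contains a point of
$(X_\nu)_x$. Together these $d$ balls contain at most $d$ such points, so each
contains exactly one. Thus $X_\nu\cap(B\times B_i)$ is a one-sheeted cover of
$B$, that is, the graph of a holomorphic map. For $T=\{x_0\}\times B_i$ we
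conclude that
$$\deg(X_\nu\cdot T)=1=\deg(X\cdot T).\quad\qed$$

\end{document}
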